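\documentclass{amsart}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\gch}{\mathsf{GCH}}
\newcommand{\ok}{\overline{\kappa}}
\newcommand{\J}{\mathcal J}

\title{Normality in Rudin Spaces of Arbitrary Cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eisworth and Kojman determined which generalized Rudin spaces are normal when the supremum $\delta$ of the coordinates has countable cofinality. We settle the problem in $\zfc$ for every limit cardinal $\delta$: a Rudin space with parameters $\mu<\delta$ and $\cf(\delta)$ coordinates is normal if and only if $\cf(\delta)\leq\mu$ and $\pp_{\cf(\delta)}(\nu)<\delta$ for all singular $\nu\in(\mu,\delta)$ of cofinality at most $\cf(\delta)$. We then allow any number of coordinates. With at most $\mu$ coordinates, normality is again equivalent to a bound on pseudopowers. With more than $\mu^+$ it always fails, by an analogue at $\mu^+$ of Lawrence's theorem on uncountable box products. With exactly $\mu^+$ we give a characterization under $\diamondsuit_{\mu^+}$ and $2^{\mu^+}=\mu^{++}$, and show that normality can be independent of $\zfc$ without large cardinals.
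\end{abstract}
\maketitle

\section{Introduction}

The first $\zfc$ example of a Dowker space, that is, a normal space which is not countably paracompact, is due to Rudin~\cite{Rudin1971}. It consists of the points of the box product of the ordinals $\omega_n+1$ whose coordinates have uncountable cofinalities bounded below $\aleph_\omega$. The same recipe applies to any family of regular cardinals. Let $\mu$ be an infinite cardinal, let $\delta>\mu$ be a limit cardinal, and let $\ok=\langle\kappa_i:i\in I\rangle$ be a family of regular cardinals in $(\mu^+,\delta)$ with supremum $\delta$. Repetitions are allowed.\footnote{A term equal to $\mu^+$ would contribute a one-point factor, so nothing is lost by excluding such terms.} Give
\[
 X'(\mu,\ok)=\Bigl\{x\in\prod_{i\in I}(\kappa_i+1):(\forall i\in I)\ \cf(x(i))>\mu\Bigr\}
\]
the box topology. The associated \emph{Rudin space} is the subspace
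\[
 X(\mu,\ok)=\Bigl\{x\in X'(\mu,\ok):\sup_{i\in I}\cf(x(i))<\delta\Bigr\}.
\]

The case of a countable index set is well understood. Kojman~\cite{Kojman2026} gave a sufficient condition for normality in terms of pcf theory. Eisworth, Kojman, Lambie-Hanson, and Marun~\cite{EKLM2026} showed that the space depends only on $\mu$ and $\delta$. Eisworth and Kojman~\cite{EK2026} then proved that it is normal exactly when $\pp(\nu)<\delta$ for all cardinals $\nu\in(\mu,\delta)$ of countable cofinality. Kojman has since shown that its closed scale subspace is always collectionwise normal~\cite{KojmanScale} and that its countable box power is never normal~\cite{KojmanPowers}.

All of these results assume that $I$ is countable, and hence that $\cf(\delta)=\aleph_0$. Uncountable index sets appear already in Rudin's construction of $\kappa$-Dowker spaces~\cite{Rudin1978}, where the parameters are chosen so as to make the space normal. We ask what happens in general.

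\medskip
\noindent{\bf Main Question.} {\em Which spaces $X(\mu,\ok)$ are normal, when no restriction is placed on $\cf(\delta)$ or on $I$?}
\medskip

The smallest possible index set has size $\cf(\delta)$. For these spaces we obtain a complete answer in $\zfc$. Its case $\theta=\aleph_0$ is the theorem of Eisworth and Kojman. The pseudopower $\pp_\theta$ is recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $\mu<\delta$ be infinite cardinals with $\delta$ a limit cardinal, let $\theta=\cf(\delta)$, and suppose $|I|=\theta$. The following are equivalent:
\begin{enumerate}
\item $X(\mu,\ok)$ is normal;
\item $X(\mu,\ok)$ is collectionwise normal;
\item $\theta\leq\mu$, and $\max\pcf A<\delta$ for all nonempty $A\subseteq\Reg\cap(\mu,\delta)$ with $|A|\leq\theta$ and $\sup A<\delta$;
\item $\theta\leq\mu$, and $\pp_\theta(\nu)<\delta$ for all singular $\nu\in(\mu,\delta)$ with $\cf(\nu)\leq\theta$.
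\end{enumerate}
\end{theorem}

For a general index set, the relevant pseudopower at $\nu$ depends on how many coordinates reach up to $\nu$. Put
\[
 I_\gamma=\{i\in I:\kappa_i>\gamma\},\qquad
 \theta_\nu=\min\{|I_\gamma|:\gamma<\nu\}.
\]
When $|I|\leq\mu^+$, consider the condition
\begin{equation}\label{star}\tag{$*$}
 \pp_{\theta_\nu}(\nu)<\delta\quad\text{for all singular }\nu\in(\mu,\delta)\text{ with }\cf(\nu)\leq\theta_\nu.
\end{equation}

\begin{theorem}\label{thm:general}
Let $X=X(\mu,\ok)$, with $I$ arbitrary.
\begin{enumerate}
\item If $X$ is normal, then $\cf(\delta)\leq\mu$, $|I|\leq\mu^+$, and \eqref{star} holds.
\item If $|I|\leq\mu$ and \eqref{star} holds, then $X$ is collectionwise normal.
\item Assume $\diamondsuit_{\mu^+}$ and $2^{\mu^+}=\mu^{++}$. If $|I|=\mu^+$, $\cf(\delta)\leq\mu$, and \eqref{star} holds, then $X$ is collectionwise normal.
\item If $|I|=\mu^+$ and ${}^{\mu^+}\mu^+$ carries a scale of length $\delta^+$ modulo the bounded sets, then $X$ is not normal.
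\end{enumerate}
\end{theorem}

In particular, in the constructible universe normality is decided by counting.

\begin{corollary}\label{cor:gch}
Assume $\gch$ and $\diamondsuit_{\aleph_1}$. Then $X(\mu,\ok)$ is normal if and only if $\cf(\delta)\leq\mu$ and $|I|\leq\mu^+$.
\end{corollary}

For countable $I$, a failure of normality entails a failure of Shelah's Strong Hypothesis and so has large cardinal strength~\cite{EK2026}. The next corollary shows that repeating the coordinates of Rudin's own space changes this.

\begin{corollary}\label{cor:repeat}
For a cardinal $\tau\geq1$, let $R_\tau=X(\aleph_0,\ok)$, where $\ok$ lists each $\aleph_n$ with $2\leq n<\omega$ exactly $\tau$ times. Then $R_\tau$ is a Dowker space if $\tau\leq\aleph_0$, and is not normal if $\tau\geq\aleph_2$. If $\zfc$ is consistent, it does not decide whether $R_{\aleph_1}$ is normal.
\end{corollary}

The bound $|I|\leq\mu^+$ comes from a fact about box products which may be of separate interest. Lawrence~\cite{Lawrence1996} proved that the box product of $\aleph_1$ copies of $\omega+1$ is not normal. We prove the analogue at every successor cardinal.

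\begin{theorem}\label{thm:lawrence}
Let $\sigma$ be an infinite successor cardinal. Let $L=\sigma\cup\{\infty\}$, where the points of $\sigma$ are isolated and the neighborhoods of $\infty$ are the sets containing $\infty$ and a final segment of $\sigma$. Then the box product of $\sigma^+$ copies of $L$ is not normal.
\end{theorem}

One case of the Main Question is not settled in $\zfc$ here, namely $\cf(\delta)\leq\mu$ and $|I|=\mu^+$ with \eqref{star} true. Parts (3) and (4) of Theorem~\ref{thm:general} show that both answers can occur, but we have no criterion valid in all models. Such a space contains a closed copy of the box product of $\mu^+$ copies of $L$, for $\sigma=\mu^+$. So this case includes the analogue at $\mu^+$ of the classical box product problem for $\omega+1$.

Section~\ref{sec:pcf} treats the pcf conditions by adapting arguments from the countable case. Section~\ref{sec:width} contains the two further ingredients needed when $|I|>\mu$: Theorem~\ref{thm:lawrence}, and a paracompactness theorem for $X'(\mu,\ok)$ under diamond.

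\section{Notation and preliminaries}\label{sec:prelim}

From now on $\mu$, $\delta$ and $\ok$ are as in the introduction, and
\[
 \sigma=\mu^+,\qquad X=X(\mu,\ok),\qquad X'=X'(\mu,\ok).
\]
Each $I_\gamma$ with $\gamma<\delta$ has size at least $\cf(\delta)$. Hence $\cf(\delta)\leq\theta_{\nu'}\leq\theta_\nu\leq|I|$ for $0<\nu<\nu'<\delta$. If $|I|\leq\sigma$, then $\delta$ is singular, and $\theta_\nu<\sigma^+<\nu$ for every singular $\nu\in(\mu,\delta)$.

\subsection{Products and closed subspaces}

Inequalities between functions are pointwise unless an ideal is indicated. The symbol $\square$ denotes a box product. For an ordinal $a$ of cofinality greater than $\mu$, let
\[
 T(a)=\{\xi\leq a:\cf(\xi)>\mu\},
\]
a subspace of $a+1$. Thus $X'=\square_{i\in I}T(\kappa_i)$. In any box product of such spaces, the clopen sets $(h,x]=\{y:h<y\leq x\}$ with $h<x$ form a neighborhood base at $x$. It follows that an intersection of at most $\mu$ open sets is open.

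The space $T(\sigma)$ is a single point. The space $T(\sigma\cdot\sigma)$, where the product is ordinal multiplication, consists of $\sigma\cdot\sigma$ and the isolated points $\sigma\cdot(\xi+1)$ for $\xi<\sigma$. We identify it with the space $L$ of Theorem~\ref{thm:lawrence}.

We often use the following observation. Suppose $\rho$ is regular and $\langle v_\zeta:\zeta<\rho\rangle$ is a strictly increasing sequence of ordinal-valued functions on a set of size less than $\rho$, with supremum $v$. Then all values of $v$ have cofinality $\rho$, and for each $h<v$ we have $v_\zeta\in(h,v]$ for all large $\zeta$.

\begin{lemma}\label{lem:embed}
Let $\overline b=\langle b_\xi:\xi<\cf(\delta)\rangle$ be a strictly increasing sequence of regular cardinals above $\sigma$ with supremum $\delta$. Let $\langle a_j:j\in J\rangle$ be a family of ordinals of cofinality greater than $\mu$, bounded below $\delta$, such that
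\[
 |\{i\in I:\kappa_i\geq a_j\}|\geq|J|\qquad(j\in J).
\]
Then $\bigl(\square_{j\in J}T(a_j)\bigr)\times X(\mu,\overline b)$ is homeomorphic to a closed subspace of $X$.
\end{lemma}

\begin{proof}
Recursively choose pairwise distinct indices $i_\xi,i'_\xi\in I_{b_\xi}$ for $\xi<\cf(\delta)$. Each set $\{i:\kappa_i\geq a_j\}$ contains $\cf(\delta)$ of the $i'_\xi$, so removing all the $i_\xi$ does not change its size. By recursion along a well-ordering of $J$ of type $|J|$, choose distinct indices $i(j)$, different from all $i_\xi$, with $\kappa_{i(j)}\geq a_j$. Put $g(i_\xi)=b_\xi$, $g(i(j))=a_j$, and $g(i)=\sigma$ elsewhere. Since the $a_j$ are bounded below $\delta$, the closed set $\{x\in X:x\leq g\}$ is a copy of the required product.
\end{proof}

\subsection{Topological conventions}

A family of sets is \emph{discrete} if each point has a neighborhood meeting at most one of its members. A space is \emph{collectionwise normal} if every discrete family of closed sets expands to a family of pairwise disjoint open sets. It is \emph{ultraparacompact} if every open cover is refined by a partition into open sets. Normality and countable paracompactness pass to closed subspaces.

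\subsection{Pcf preliminaries}

For a proper ideal $\J$, we write $f<_\J g$ if $f<g$ outside a member of $\J$, and similarly for $\leq_\J$. For the ideal of bounded subsets of a regular cardinal we write $<^*$. A \emph{$\lambda$-scale} is a $<_\J$-increasing and $<_\J$-cofinal sequence of length $\lambda$ in a product of ordinals.

For a set $A$ of regular cardinals, $\pcf A$ is the set of all $\cf(\prod A/U)$ with $U$ an ultrafilter on $A$. Suppose $\cf(\nu)\leq\theta<\nu$. Then $\PP_\theta(\nu)$ is the set of all $\cf(\prod A/U)$ such that $A\subseteq\Reg\cap\nu$ is cofinal in $\nu$, $|A|\leq\theta$, and $U$ is an ultrafilter on $A$ containing no bounded subset of $\nu$. We put $\pp_\theta(\nu)=\sup\PP_\theta(\nu)$. This is nondecreasing in $\theta$, and $\pp(\nu)=\pp_{\cf(\nu)}(\nu)$.

We need four theorems of Shelah~\cite{Shelah1994}. For the last three, see 1.5 and 2.3 of Chapter~II there.
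\begin{enumerate}
\item[(P1)] If $A\neq\emptyset$ and $|A|<\min A$, then $\max\pcf A$ exists and is the least size of a pointwise cofinal subset of $\prod A$.
\item[(P2)] If $\delta$ is singular, there is a strictly increasing sequence $\langle b_\xi:\xi<\cf(\delta)\rangle$ of regular cardinals with supremum $\delta$ whose product has a $\delta^+$-scale under $<^*$. In particular, $\pp(\delta)\geq\delta^+$.
\item[(P3)] (No Holes) If $\lambda\in\PP_\theta(\nu)$, then every regular cardinal in $(\nu,\lambda)$ belongs to $\PP_\theta(\nu)$.
\item[(P4)] (Inverse monotonicity) If $\theta<\nu<\nu'\leq\pp_\theta(\nu)$ and the cardinals $\nu,\nu'$ both have cofinality at most $\theta$, then $\pp_\theta(\nu')\leq\pp_\theta(\nu)$.
\end{enumerate}

\section{The pcf criterion in arbitrary cofinality}\label{sec:pcf}

We first extract what we need from \eqref{star} and from its negation. The two lemmas follow the corresponding steps in~\cite[Section~3]{EK2026}, with the varying parameter $\theta_\nu$ in place of $\aleph_0$.

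\begin{lemma}\label{lem:closure}
Suppose $|I|\leq\sigma$ and \eqref{star} holds. Then there are arbitrarily large cardinals $\gamma<\delta$ with the following property. If $\emptyset\neq S\subseteq I$ and $c_i$ is a regular cardinal with $\sigma<c_i\leq\min\{\kappa_i,\gamma\}$ for each $i\in S$, then $\max\pcf\{c_i:i\in S\}\leq\gamma$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of singular $\nu\in(\mu,\delta)$ with $\cf(\nu)\leq\theta_\nu$, and put $\pi(\nu)=\pp_{\theta_\nu}(\nu)$ for $\nu\in\mathcal S$. Given a cardinal $\gamma_0<\delta$, we find a cardinal $\gamma\in[\gamma_0,\delta)$ such that
\begin{equation}\label{eq:closed}
 \pi(\nu)\leq\gamma\quad\text{for all }\nu\in\mathcal S\text{ with }\nu\leq\gamma.
\end{equation}
If $\gamma_0$ itself does not work, let $\nu_0\leq\gamma_0$ be the least member of $\mathcal S$ with $\pi(\nu_0)>\gamma_0$. Put $\gamma=\pi(\nu_0)$, which is below $\delta$ by \eqref{star}. Minimality takes care of $\nu<\nu_0$. If $\nu\in\mathcal S$ and $\nu_0<\nu\leq\gamma$, then $\cf(\nu)\leq\theta_\nu\leq\theta_{\nu_0}$, so (P4) gives $\pi(\nu)\leq\pp_{\theta_{\nu_0}}(\nu)\leq\gamma$.

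Now let $A=\{c_i:i\in S\}$ be as in the statement, and let $U$ be an ultrafilter on $A$. If $U$ is principal, then $\cf(\prod A/U)$ belongs to $A$ and is at most $\gamma$. Otherwise let $\nu$ be least with $A\cap\nu\in U$. Then $\nu\leq\gamma$ is a limit point of $A$, hence a singular cardinal, and $U$ contains no bounded subset of $\nu$. Choose $\beta<\nu$ with $|I_\beta|=\theta_\nu$. The set $A\cap(\beta,\nu)$ belongs to $U$, and each of its elements is $c_i$ for some $i\in I_\beta$. Thus $\nu\in\mathcal S$ and $\cf(\prod A/U)\leq\pi(\nu)\leq\gamma$ by \eqref{eq:closed}.
\end{proof}

\begin{lemma}\label{lem:witness}
Suppose $|I|\leq\sigma$ and \eqref{star} fails. Then there is $A\subseteq\Reg\cap(\sigma^+,\delta)$ such that $\sup A<\delta$, $\delta^+\in\pcf A$, and $|I_a|\geq|A|$ for all $a\in A$.
\end{lemma}

\begin{proof}
Let $\nu$ witness the failure and put $\theta=\theta_\nu$. Since $\cf(\delta)\leq\theta$, (P4) and (P2) give $\pp_\theta(\nu)\geq\pp_\theta(\delta)\geq\delta^+$. Hence $\delta^+\in\PP_\theta(\nu)$ by (P3). Take a set $A\subseteq\nu$ witnessing this, and discard its elements up to $\sigma^+$. For $a\in A$ we have $|I_a|\geq\theta_\nu\geq|A|$.
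\end{proof}

\subsection*{\sf Sufficiency}

We use the strategy of Rudin~\cite{Rudin1971} and Hart~\cite{Hart1981}, also followed in~\cite{Kojman2026,EKLM2026}: discrete families in $X$ stay discrete in $X'$, and can be separated there. The first step is stated so that it will apply to $\sigma$ coordinates as well.

\begin{lemma}\label{lem:reflect}
Suppose $\cf(\delta)\leq\mu$, $|I|\leq\sigma$, and \eqref{star} holds. If $|I|=\sigma$, suppose also that $2^\sigma<\delta$. Then every discrete family of subsets of $X$ is discrete in $X'$. Consequently, if $X'$ is ultraparacompact, then $X$ is collectionwise normal.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be discrete in $X$, and suppose every neighborhood of $z\in X'$ meets two members of $\mathcal H$. There is then $\gamma_0<\delta$ such that every neighborhood of $z$ meets two members of $\mathcal H$ in points whose coordinates all have cofinality at most $\gamma_0$. Indeed, otherwise we could intersect $\cf(\delta)\leq\mu$ counterexamples and get a neighborhood meeting at most one member. For each $h<z$, choose two such points $y^0_h,y^1_h\in(h,z]$, from different members of $\mathcal H$.

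Take $\gamma\geq\max\{\gamma_0,\sigma^+\}$ as in Lemma~\ref{lem:closure}, with $\gamma\geq2^\sigma$ if $|I|=\sigma$. Put $c_i=\cf(z(i))$ and $S=\{i:c_i\leq\gamma\}$. We check that $\prod_{i\in S}z(i)$, or equivalently $\prod_{i\in S}c_i$, has a cofinal subset $\mathcal D$ of size at most $\gamma$. On the coordinates with $c_i=\sigma$, use the constant functions if $|I|\leq\mu$, and all functions if $|I|=\sigma$. On the other coordinates we have $c_i>|I|$, so the functions whose value at $i$ depends only on $c_i$ are cofinal. There (P1) and the choice of $\gamma$ apply.

For $i\notin S$ we have $c_i>\gamma$, and so $y^e_h(i)<z(i)$ for all $h$ and $e$. We can therefore build a strictly increasing sequence $\langle g_\zeta:\zeta<\sigma^+\rangle$ in $\prod_{i\notin S}z(i)$ such that
\[
 y^e_{d\cup g_\zeta}(i)<g_{\zeta+1}(i)\qquad(d\in\mathcal D,\ e<2,\ i\notin S).
\]
Let $x$ agree with $z$ on $S$ and with $\sup_\zeta g_\zeta$ off $S$. Its coordinates have cofinalities in $[\sigma,\gamma]$, so $x\in X$. Given $h<x$, choose $d\in\mathcal D$ and $\zeta<\sigma^+$ with $h\leq d\cup g_\zeta$. Both points $y^e_{d\cup g_\zeta}$ lie in $(h,x]$. This contradicts the discreteness of $\mathcal H$ at $x$.

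For the last assertion, partition $X'$ into open sets each meeting at most one member of $\mathcal H$, and expand each member to the union of the pieces it meets.
\end{proof}

The second step is Rudin's refinement argument~\cite{Rudin1971}, which we include for completeness.

\begin{lemma}\label{lem:ultra}
If $|I|\leq\mu$, then $X'$ is ultraparacompact.
\end{lemma}

\begin{proof}
Fix an open cover. A \emph{cell} is a nonempty product $C=\prod_iC_i$ of clopen sets $C_i\subseteq T(\kappa_i)$, and its \emph{top} is the function $t(i)=\sup C_i$. A cell is \emph{small} if it lies inside a member of the cover.

Every cell $C$ can be partitioned into cells each of which is small or has a different top. If $t\in C$, choose $h<t$ with $(h,t]$ small, and cut each $C_i$ at $h(i)$. One of the resulting cells lies in $(h,t]$, and each of the others has top at most $h(i)$ at some $i$. If $t\notin C$, fix $i$ with $t(i)\notin C_i$. Since $C_i$ is closed, $t(i)$ is a limit ordinal of cofinality at most $\mu$. Then $C_i$ is the union of at most $\mu$ clopen sets bounded below $t(i)$. We may make these disjoint, and split $C$ accordingly.

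Starting with $X'$, iterate this subdivision for $\sigma$ steps, leaving small cells untouched. At limit steps take the nonempty intersections, which are again cells. The tops of the cells containing a given point are nonincreasing, and drop at some coordinate at every step until a small cell is reached. Each coordinate can drop only finitely often. As $|I|\leq\mu$, a small cell is reached before step $\sigma$. The small cells which appear therefore form the required partition.
\end{proof}

\subsection*{\sf Necessity}

For the rest of this section $\delta$ is singular. Put $\theta=\cf(\delta)$ and $\rho=\max\{\sigma,\theta\}^+$. Fix $\overline b=\langle b_\xi:\xi<\theta\rangle$ as in (P2), with a scale $\langle q_\alpha:\alpha<\delta^+\rangle$. After discarding an initial segment we may assume $b_0>\rho$. Let
\[
 Z=X(\mu,\overline b),\qquad
 Q=\Bigl\{v\in\prod_{\xi<\theta}b_\xi:(\forall\xi<\theta)\ \cf(v(\xi))=\sigma\Bigr\}.
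\]
The set $Q\subseteq Z$ is pointwise cofinal in $\prod_\xi b_\xi$. Every strictly increasing $\rho$-sequence in $Q$ converges in $Z$ to its supremum.

The first obstruction is the one that makes Rudin spaces fail to be countably paracompact; compare~\cite{Rudin1971,Rudin1978,Kojman2026}.

\begin{lemma}\label{lem:dowker}
The closed sets $F_\eta=\{v\in Z:(\forall\xi\leq\eta)\ v(\xi)=b_\xi\}$, for $\eta<\theta$, are decreasing and have empty intersection. If $V_\eta\supseteq F_\eta$ is open in $Z$ for each $\eta<\theta$, then $\bigcap_{\eta<\theta}\cl V_\eta\neq\emptyset$.
\end{lemma}

\begin{proof}
The first statement is clear. For the second, we show that each $V_\eta\cap Q$ is cofinal in $\prod_\xi b_\xi$. Given $h$ in this product, define $y\in F_\eta$ by $y(\xi)=h(\xi)+\sigma$ for $\xi>\eta$, and choose $g<y$ with $(g,y]\cap Z\subseteq V_\eta$. Replacing $y(\xi)$ by $\max\{g(\xi),h(\xi)\}+\sigma$ for $\xi\leq\eta$ gives a point of $V_\eta\cap Q$ above $h$.

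We can thus choose a strictly increasing $\rho$-sequence in $Q$ which visits each $V_\eta$ cofinally often. Its limit lies in every $\cl V_\eta$.
\end{proof}

When $\theta>\mu$, a single coordinate of $X$ can play the part of the interval in Dowker's product theorem~\cite{Dowker1951}.

\begin{proposition}\label{prop:cof}
If $\delta$ is singular and $\cf(\delta)>\mu$, then $X$ is not normal.
\end{proposition}

\begin{proof}
Let $a$ be the ordinal product $\sigma\cdot\theta$. The points $t_\eta=\sigma\cdot(\eta+1)$, for $\eta<\theta$, are isolated in $T(a)$ and converge to $a$. By Lemma~\ref{lem:embed}, it suffices to show that $T(a)\times Z$ is not normal. The sets
\[
 F=\{(t,v):v\in F_\eta\text{ whenever }t_\eta\leq t\},\qquad G=\{a\}\times Z
\]
are closed and disjoint. Let $V\supseteq F$ be open. Each section $V_\eta=\{v:(t_\eta,v)\in V\}$ is open and contains $F_\eta$, so there is $v\in\bigcap_\eta\cl V_\eta$. Then $(t_\eta,v)\in\cl V$ for all $\eta$, and hence $(a,v)\in G\cap\cl V$.
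\end{proof}

The second obstruction is a pair of scales of the same length. This idea is from~\cite[Proposition~3.3]{EK2026}. Using a scale in ${}^\sigma\sigma$ for one of the two is in the spirit of the example of Erd\H os and Rudin~\cite{ErdosRudin1975}.

\begin{proposition}\label{prop:scales}
The space $X$ is not normal in either of the following cases:
\begin{enumerate}
\item[(a)] $|I|\leq\sigma$ and \eqref{star} fails;
\item[(b)] $|I|=\sigma$ and ${}^\sigma\sigma$ has a $\delta^+$-scale under $<^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $\rho=\sigma^+$. In case (a), take $A$ from Lemma~\ref{lem:witness} and put $P=\square_{a\in A}T(a)$ and $\Pi=\prod A$. Let $\J$ be the ideal dual to an ultrafilter witnessing $\delta^+\in\pcf A$. In case (b), put $P=\square^\sigma L$ and $\Pi={}^\sigma\sigma$, and let $\J$ be the bounded ideal. In either case $\Pi$ has a scale $\langle p_\alpha:\alpha<\delta^+\rangle$ modulo $\J$. Moreover, the sets $\{u'\in P:u<u'\}$ with $u\in\Pi$ form a neighborhood base at the largest point $\Delta$ of $P$.

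By Lemma~\ref{lem:embed}, it suffices to show that $P\times Z$ is not normal. Put
\[
 F=\{\Delta\}\times Z,\qquad
 W=\bigcup_{\alpha<\delta^+}\{(u,v)\in P\times Z:p_\alpha<_\J u\text{ and }v<^*q_\alpha\}.
\]
Then $F$ is closed and $W$ is open. Each $v\in Z$ has $v(\xi)<b_\xi$ for all large $\xi$, so $F\subseteq W$. Given an open $V\supseteq F$, we find a point of $\cl V\setminus W$.

Recursively choose strictly increasing sequences of points $v_\zeta\in Q$, functions $u_\zeta\in\Pi$, and ordinals $\alpha_\zeta<\delta^+$, for $\zeta<\sigma^+$, such that
\[
 \{u\in P:u_\zeta<u\}\times\{v_\zeta\}\subseteq V,\qquad
 u_\zeta<_\J p_{\alpha_\zeta},\qquad q_{\alpha_\zeta}<v_{\zeta+1}.
\]
In case (b) we omit the requirement that the $u_\zeta$ increase. Let $v=\sup_\zeta v_\zeta\in Z$ and $\alpha^*=\sup_\zeta\alpha_\zeta<\delta^+$.

\begin{claim}
There is $u\in P$ such that $u\leq_\J p_{\alpha^*}$ and $u_\zeta<u$ for cofinally many $\zeta<\sigma^+$.
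\end{claim}

\begin{proof}
In case (a), let $u=\sup_\zeta u_\zeta$. Its values have cofinality $\sigma^+<\min A$, so $u\in P$. The sets $\{a\in A:u_\zeta(a)\geq p_{\alpha^*}(a)\}$ belong to $\J$ and increase with $\zeta$. Since $|A|\leq\sigma$, they are eventually constant, and $u\leq p_{\alpha^*}$ outside their final value.

In case (b), choose $\beta_\zeta,\eta_\zeta<\sigma$ such that $u_\zeta(i)<p_{\alpha^*}(i)$ for $i\geq\beta_\zeta$ and $u_\zeta(i)<\eta_\zeta$ for $i<\beta_\zeta$. Some pair $(\beta,\eta)$ occurs for cofinally many $\zeta$. Let $u$ equal $\eta$ below $\beta$ and agree with $p_{\alpha^*}$ elsewhere.
\end{proof}

For this $u$ we have $(u,v_\zeta)\in V$ for cofinally many $\zeta$, so $(u,v)\in\cl V$. Suppose $\alpha$ witnesses $(u,v)\in W$. Then $p_\alpha<_\J u\leq_\J p_{\alpha^*}$, so $\alpha<\alpha_\zeta$ for some $\zeta$. This gives
\[
 v<^*q_\alpha<^*q_{\alpha_\zeta}<v_{\zeta+1}<v,
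\]
which is impossible.
\end{proof}

\section{Normality and the number of coordinates}\label{sec:width}

So far, every failure of normality has come from the points of $X'\setminus X$. With more than $\mu$ coordinates, the box product itself may be at fault. We show that this always happens with $\sigma^+$ coordinates, and that it need not happen with $\sigma$.

\subsection{More than $\mu^+$ coordinates}

We prove Theorem~\ref{thm:lawrence} for $\sigma=\mu^+$. The statement is modeled on Lawrence's~\cite{Lawrence1996}, although the proof does not rely on his paper. We let each point encode a computation of length $\sigma$, in which every step reads a locally constant part of the point. The two closed sets are distinguished by the eventual behavior of this computation.

\begin{proof}[Proof of Theorem~\ref{thm:lawrence}]
We first replace $L$ by a space whose points carry labels. Let $\Gamma=2\times2\times\sigma$ and $K=(\sigma\times\Gamma)\cup\{\infty\}$. A point $(\xi,\ell)$ is isolated and has \emph{height} $\xi$ and \emph{label} $\ell$. The basic neighborhoods of $\infty$ are the sets $\{\infty\}\cup([\xi,\sigma)\times\Gamma)$.

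\begin{claim}
$K$ is homeomorphic to a closed subspace of $\square^\mu L$.
\end{claim}

\begin{proof}
As $|\Gamma|\leq2^\mu$, we can fix distinct $r_\ell\in{}^\mu2$ for $\ell\in\Gamma$. Send $(\xi,\ell)$ to $\langle2\cdot\xi+r_\ell(n):n<\mu\rangle$, and $\infty$ to the constant function $\infty$. This is an embedding, since every function from $\mu$ to $\sigma$ is bounded. A point $w$ outside the range has a coordinate $w(n)=2\cdot\xi+e$ with $e<2$. Consider the neighborhood of $w$ which fixes all its isolated coordinates and requires the others to exceed $2\cdot\xi+1$. It either equals $\{w\}$ or contains only points with one coordinate $2\cdot\xi+e$ and another above $2\cdot\xi+1$. In both cases it misses the range.
\end{proof}

Let $\lambda=\sigma^+$, and let $\Lambda$ be the union of $\lambda$ and a set $\{s_j:j<\lambda\}$ of new, distinct coordinates. By the claim, it suffices to show that $Y=\square^\Lambda K$ is not normal.

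Omitting the value $\infty$, we regard the points of $Y$ as partial functions from $\Lambda$ to $\sigma\times\Gamma$. For $h\in{}^\Lambda\sigma$, let $N(x,h)$ be the set of $y\supseteq x$ such that $y(i)$ has height at least $h(i)$ for all $i\in\dom y\setminus\dom x$. These sets form a neighborhood base at $x$. For $g\in{}^\Lambda\sigma$, let $x[g]$ be the restriction of $x$ to those $i$ for which $x(i)$ has height exactly $g(i)$. Then
\begin{equation}\label{eq:trace}
 y[g]=x[g]\quad\text{whenever }y\in N(x,h)\text{ and }g<h.
\end{equation}
For $\epsilon<2$, let $x[g,\epsilon]$ be the restriction of $x[g]$ to those $\beta\in\lambda$ for which the label of $x(\beta)$ has first entry $\epsilon$.

\medskip\noindent\emph{Codes.}
A \emph{state} is a pair $(g,j)\in{}^\Lambda\sigma\times\lambda$. Fix a bijection between ${}^\lambda2$ and the set of states, and fix injections $e_\beta:\beta+1\to\sigma$ for $\beta<\lambda$. An \emph{$\epsilon$-code at height $g$} is a function $c$ on an unbounded set $C\subseteq\lambda$ such that, for some $r\in{}^\lambda2$ and all $\beta\in C$,
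\[
 c(\beta)=\bigl(g(\beta),(\epsilon,r(\xi),e_\beta(\xi))\bigr),\qquad\text{where }\xi=\otp(C\cap\beta).
\]
The code determines $r$, and we say that it \emph{names} the corresponding state. Codes have two properties.
\begin{enumerate}
\item[(C1)] Given $\epsilon$, $g$, a state, and a stationary $A\subseteq\lambda$, some $\epsilon$-code at height $g$ names that state and has a nonstationary subset of $A$ as its domain.
\item[(C2)] If $c\subseteq c'$ are codes, then $c=c'$.
\end{enumerate}
For (C1), let $C$ consist of the elements of $A$ which are not limit points of $A$. For (C2), the last entries of the labels show that for every $\xi<\lambda$, the $\xi$th element of $\dom c$ is also the $\xi$th element of $\dom c'$.

\medskip\noindent\emph{The closed sets.}
At a state $(g,j)$, we say that a point $x$
\begin{itemize}
\item \emph{switches} if $s_j\in\dom x[g]$, $x[g,1]=\emptyset$, and $x[g,0]$ is a code;
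\item \emph{waits} if $s_j\notin\dom x[g]$ and $x[g,1]$ is a code.
\end{itemize}
In these cases the \emph{next state} is the one named by $x[g,0]$ or $x[g,1]$, respectively. If neither case holds, $x$ \emph{halts}. All of this depends only on $x[g]$.

The \emph{run} of $x$ is the following sequence of states $(g_\alpha,j_\alpha)$, of length at most $\sigma$. It begins with $g_0$ identically $0$ and $j_0=0$. It passes to the next state at successor stages, unless $x$ halts, and takes suprema in both entries at limit stages. Let $R$ be the set of points whose run does not halt at any stage $\alpha<\sigma$. Let $G$ be the set of points of $R$ which switch at cofinally many stages, and let $F=R\setminus G$.

\begin{claim}
$F$ and $G$ are closed in $Y$.
\end{claim}

\begin{proof}
Suppose the run of $x$ halts at stage $\alpha<\sigma$. Choose $h\in{}^\Lambda\sigma$ above $g_{\alpha'}$ for all $\alpha'\leq\alpha$. By \eqref{eq:trace}, every point of $N(x,h)$ has the same run. Hence $R$ is closed.

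Now let $x\subseteq y$ both belong to $R$, and suppose their runs are at the same state $(g,j)$ at some stage. If $x$ switches, then $s_j\in\dom y[g]$, so $y$ cannot wait and must switch. If $x$ waits, then $y[g,1]\neq\emptyset$, so $y$ cannot switch and must wait. In both cases (C2) shows that the next states agree. By induction, $x$ and $y$ have the same run and switch at the same stages. Since $\{y:y\supseteq x\}$ is a neighborhood of $x$, the sets $F$ and $G$ are both relatively open in $R$. They are therefore closed.
\end{proof}

\noindent\emph{The construction.}
Let $V\supseteq G$ be open, and choose $h_x$ with $N(x,h_x)\subseteq V$ for each $x\in G$. We build a point of $F\cap\cl V$.

Call $x\in Y$ \emph{thin} if $\lambda\cap\dom x$ is nonstationary and $\{j:s_j\in\dom x\}$ is bounded in $\lambda$. An increasing union of at most $\sigma$ thin points is thin. For $\alpha<\sigma$ we define thin points $z_\alpha$ and states $(g_\alpha,j_\alpha)$ such that:
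\begin{enumerate}
\item[(i)] $s_{j_\alpha}\notin\dom z_\alpha$, and each value $z_\alpha(i)$ has height less than $g_\alpha(i)$;
\item[(ii)] if $\alpha<\alpha'$, then $z_{\alpha'}\in N(z_\alpha,g_\alpha)$, $g_\alpha<g_{\alpha'}$, and $j_\alpha\leq j_{\alpha'}$;
\item[(iii)] at $(g_\alpha,j_\alpha)$, the point $z_{\alpha+1}$ switches or waits, with next state $(g_{\alpha+1},j_{\alpha+1})$.
\end{enumerate}
Start with $z_0=\emptyset$ and the initial state. At stage $\alpha$, call $x$ a \emph{witness} if $x$ is a thin point of $G\cap N(z_\alpha,g_\alpha)$, $x$ switches at $(g_\alpha,j_\alpha)$, and the set
\[
 A_\alpha(x)=\{\beta<\lambda:h_x(\beta)\leq g_\alpha(\beta)\}
\]
is stationary.

\smallskip
\emph{Case 1: there is a witness.} Choose one and call it $x_\alpha$. Let $w$ be $x_\alpha$ with the coordinate $s_{j_\alpha}$ removed from its domain. Put $j_{\alpha+1}=j_\alpha$, and choose $g_{\alpha+1}$ pointwise above $g_\alpha$, $h_{x_\alpha}$, and the heights of $w$. By (C1), there is a $1$-code $c_\alpha$ at height $g_\alpha$ which names $(g_{\alpha+1},j_{\alpha+1})$ and whose domain is a nonstationary subset of $A_\alpha(x_\alpha)\setminus\dom x_\alpha$. Put $z_{\alpha+1}=w\cup c_\alpha$. This extends $z_\alpha$, because $s_{j_\alpha}\notin\dom z_\alpha$. Since $x_\alpha[g_\alpha,1]=\emptyset$, we have $z_{\alpha+1}[g_\alpha,1]=c_\alpha$, and $z_{\alpha+1}$ waits.

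\smallskip
\emph{Case 2: there is no witness.} Let $w$ extend $z_\alpha$ by a single value of height $g_\alpha(s_{j_\alpha})$ at the coordinate $s_{j_\alpha}$. Choose $j_{\alpha+1}$ above every $j$ with $s_j\in\dom w$, and put $g_{\alpha+1}=g_\alpha+1$. Let $c_\alpha$ be a $0$-code at height $g_\alpha$ which names $(g_{\alpha+1},j_{\alpha+1})$ and has a nonstationary domain disjoint from $\dom w$. Put $z_{\alpha+1}=w\cup c_\alpha$. Since $z_\alpha[g_\alpha]=\emptyset$ by (i), the point $z_{\alpha+1}$ switches.

\smallskip
At a limit stage $\alpha$, take the union of the points and the suprema of the states. We must check that $s_{j_\alpha}\notin\dom z_\alpha$. If Case~2 occurred only boundedly often below $\alpha$, then $j_{\alpha'}=j_\alpha$ for all large $\alpha'<\alpha$, and (i) applies. Otherwise every $s_j\in\dom z_\alpha$ was already present at some stage $\alpha'<\alpha$ of Case~2, and so $j<j_{\alpha'+1}\leq j_\alpha$. This completes the recursion.

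Let $z=\bigcup_{\alpha<\sigma}z_\alpha$. Then $z$ is thin and belongs to every $N(z_\alpha,g_\alpha)$. By \eqref{eq:trace}, $z[g_\alpha]=z_{\alpha+1}[g_\alpha]$ for all $\alpha$. So $\langle(g_\alpha,j_\alpha):\alpha<\sigma\rangle$ is the run of $z$, the point $z$ belongs to $R$, and it switches exactly at the stages of Case~2. Note also that $g_\alpha(i)\geq\alpha$ for all $i$, by (ii).

\begin{claim}
$z\in F\cap\cl V$.
\end{claim}

\begin{proof}
Suppose $z\in G$. Since $\sigma<\lambda$, the function $h_z$ takes some constant value $\xi<\sigma$ on a stationary subset of $\lambda$. Choose a stage $\alpha\geq\xi$ of Case~2. Then $A_\alpha(z)$ is stationary, so $z$ was a witness at stage $\alpha$. This contradiction shows that $z\in F$.

Thus Case~1 holds at all stages beyond some $\alpha_0$. At these stages $s_{j_\alpha}$ is a fixed coordinate $s$, and $s\notin\dom z$. For $\alpha>\alpha_0$ put
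\[
 y_\alpha=z\cup\{(s,x_\alpha(s))\}.
\]
Then $y_\alpha\supseteq x_\alpha$, and $y_\alpha\setminus x_\alpha=c_\alpha\cup(z\setminus z_{\alpha+1})$. The heights of $c_\alpha$ are given by $g_\alpha$, which is at least $h_{x_\alpha}$ on $\dom c_\alpha\subseteq A_\alpha(x_\alpha)$. The heights of $z\setminus z_{\alpha+1}$ are at least $g_{\alpha+1}>h_{x_\alpha}$. Hence $y_\alpha\in N(x_\alpha,h_{x_\alpha})\subseteq V$. Finally, $x_\alpha(s)$ has height $g_\alpha(s)\geq\alpha$, so the points $y_\alpha$ converge to $z$.
\end{proof}

The closure of every open neighborhood of $G$ therefore meets the closed set $F$, which is disjoint from $G$. So $Y$ is not normal.
\end{proof}

\subsection{Exactly $\mu^+$ coordinates}

Under the continuum hypothesis, countable box products of compact ordinals are paracompact, by work of Rudin~\cite{Rudin1974} and Kunen~\cite{Kunen1978}. Buhagiar and D\v zamonja~\cite{BD} consider Kunen's method at uncountable cardinals, for factors whose weight does not exceed the number of coordinates. Our factors have larger weight. We follow Kunen in working modulo bounded sets of coordinates, and use diamond in place of the compactness of finite subproducts.

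\begin{proposition}\label{prop:diamond}
Assume $\diamondsuit_\sigma$ and $2^\sigma=\sigma^+$. If $|I|=\sigma$, then $X'$ is ultraparacompact.
\end{proposition}

\begin{proof}
We may take $I=\sigma$. Fix an open cover, and for each $y\in X'$ choose $h_y<y$ such that $B_y=(h_y,y]$ lies in a member of the cover.

Let $\chi$ be a large regular cardinal. Suppose $M\prec H(\chi)$, $\ok\in M$, and $\sigma\subseteq M$. For $z\in X'$, let $z^M(i)$ be the least ordinal in $M$ which is at least $z(i)$. Then $z\leq z^M\leq\ok$. If $z^M(i)>z(i)$, then $M$ is not cofinal in $z^M(i)$, so $\cf(z^M(i))>\mu$. Hence $z^M\in X'$. By minimality, for every ordinal-valued function $h\in M$ on $\sigma$,
\begin{equation}\label{eq:round}
 h(i)<z^M(i)\quad\Longrightarrow\quad h(i)<z(i).
\end{equation}

\begin{claim}
For each $x\in X'$ there is $f_x<x$ such that the set
\[
 W_x=\{z\in X':f_x(i)<z(i)\leq x(i)\text{ for all large }i<\sigma\}
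\]
is covered by at most $\sigma$ of the sets $B_y$.
\end{claim}

\begin{proof}
Diamond implies $\sigma^\mu=\sigma$. So there is a model $M$ as above, of size $\sigma$ and closed under $\mu$-sequences, which contains $x$ and the map $y\mapsto h_y$. Using $\diamondsuit_\sigma$, fix $d_\alpha:\alpha\to M$ for $\alpha<\sigma$ such that each $d:\sigma\to M$ has $d\restriction\alpha=d_\alpha$ for unboundedly many $\alpha$. Let
\[
 y_\alpha=d_\alpha\cup(x\restriction[\alpha,\sigma))
\]
if this is a point of $X'$, and let $y_\alpha=x$ otherwise. Then $y_\alpha$ and $h_{y_\alpha}$ belong to $M$. Put $f_x(i)=\sup_{\alpha\leq i}h_{y_\alpha}(i)$. Since $y_\alpha(i)=x(i)$ for $\alpha\leq i$, and $\cf(x(i))\geq\sigma$, we have $f_x<x$.

Given $z\in W_x$, choose $\alpha$ such that $d_\alpha=z^M\restriction\alpha$ and $f_x(i)<z(i)\leq x(i)$ for all $i\geq\alpha$. Then $h_{y_\alpha}(i)<z(i)\leq y_\alpha(i)$ holds for $i<\alpha$ by \eqref{eq:round}, and for $i\geq\alpha$ by the definition of $f_x$. Thus $z\in B_{y_\alpha}$.
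\end{proof}

\begin{claim}
A union of at most $\sigma$ of the sets $W_x$ is clopen.
\end{claim}

\begin{proof}
Each $W_x$ is a union of open boxes. Suppose $z\notin W_{x_\xi}$ for all $\xi<\sigma$. For $i<\sigma$, let $O_i$ be the complement in $T(\kappa_i)$ of the union of those intervals $(f_{x_\xi}(i),x_\xi(i)]$ with $\xi\leq i$ which do not contain $z(i)$. There are at most $\mu$ such intervals and they are clopen, so $O_i$ is open. For each $\xi$, the set $O_i$ misses $(f_{x_\xi}(i),x_\xi(i)]$ for unboundedly many $i$. So the neighborhood $\prod_iO_i$ of $z$ misses every $W_{x_\xi}$.
\end{proof}

Since $2^\sigma=\sigma^+$, there is $M'\prec H(\chi)$ of size $\sigma^+$, closed under $\sigma$-sequences, which contains $\ok$ and the map $x\mapsto f_x$. For $z\in X'$ the point $x=z^{M'}$ belongs to $M'$, and $z\in W_x$ by \eqref{eq:round}. So $X'$ is covered by a sequence $\langle W_{x_\eta}:\eta<\sigma^+\rangle$. By the second claim, the sets $W_{x_\eta}\setminus\bigcup_{\xi<\eta}W_{x_\xi}$ partition $X'$ into clopen sets. By the first claim, each piece is covered by a $\sigma$-sequence of the clopen sets $B_y$. Unions of at most $\mu$ clopen sets are clopen, so we can make these sets disjoint in the same way. This yields the required partition.
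\end{proof}

We can now assemble the results announced in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(1) If $|I|\geq\sigma^+$, apply Lemma~\ref{lem:embed} to $\sigma^+$ copies of the ordinal $\sigma\cdot\sigma$. It shows that $X$ contains a closed copy of $\square^{\sigma^+}L$, which is not normal by Theorem~\ref{thm:lawrence}. So if $X$ is normal, then $|I|\leq\sigma$ and $\delta$ is singular. Propositions~\ref{prop:cof} and~\ref{prop:scales}(a) give the other two conditions.

(2) Here $\cf(\delta)\leq|I|\leq\mu$, so Lemmas~\ref{lem:reflect} and~\ref{lem:ultra} apply.

(3) Here $2^\sigma=\sigma^+<\delta$, so Lemma~\ref{lem:reflect} and Proposition~\ref{prop:diamond} apply.

(4) This is Proposition~\ref{prop:scales}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $|I|=\cf(\delta)$, every $\theta_\nu$ equals $\theta$. Thus (4) says that $|I|\leq\mu$ and \eqref{star} holds, and Theorem~\ref{thm:general} gives $(1)\Rightarrow(4)\Rightarrow(2)\Rightarrow(1)$. Lemma~\ref{lem:witness} gives $(3)\Rightarrow(4)$. Conversely, assume (4) and let $A$ be as in (3). We may assume $\sigma\notin A$, since this element adds only itself to $\pcf A$. We can assign distinct indices $i(a)\in I_a$ to the elements $a\in A$. Lemma~\ref{lem:closure}, with $\gamma\geq\sup A$, then gives $\max\pcf A<\delta$.
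\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gch}]
Under $\gch$ we have $\pp_\theta(\nu)\leq2^\nu=\nu^+$, so \eqref{star} holds whenever $|I|\leq\sigma$. Shelah~\cite{Shelah2010} proved that $2^\mu=\mu^+$ implies $\diamondsuit_{\mu^+}$ for uncountable $\mu$. Now apply parts (1)--(3) of Theorem~\ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:repeat}]
There are no singular cardinals below $\aleph_\omega$, so \eqref{star} is vacuous. By Lemmas~\ref{lem:embed} and~\ref{lem:dowker}, no $R_\tau$ is countably paracompact. Parts (2) and (1) of Theorem~\ref{thm:general} settle the cases $\tau\leq\aleph_0$ and $\tau\geq\aleph_2$. By part (3), $R_{\aleph_1}$ is a Dowker space in the constructible universe. On the other hand, Cummings and Shelah~\cite{CS1995} showed that over a model of $\gch$, for any regular $\sigma<\lambda$, a cofinality-preserving forcing makes both the bounding and the dominating number of $({}^\sigma\sigma,<^*)$ equal to $\lambda$. This gives a $\lambda$-scale in ${}^\sigma\sigma$. Taking $\sigma=\aleph_1$ and $\lambda=\aleph_{\omega+1}$, we obtain a model in which $R_{\aleph_1}$ is not normal, by part (4).
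\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} D. Buhagiar and M. D\v zamonja, \emph{On middle box products and paracompact cardinals}, arXiv:2112.15482.

\bibitem{CS1995} J. Cummings and S. Shelah, \emph{Cardinal invariants above the continuum}, Ann. Pure Appl. Logic \textbf{75} (1995), 251--268.

\bibitem{Dowker1951} C. H. Dowker, \emph{On countably paracompact spaces}, Canad. J. Math. \textbf{3} (1951), 219--224.

\bibitem{EK2026} T. Eisworth and M. Kojman, \emph{Normality in generalized Rudin spaces}, arXiv:2611.15840.

\bibitem{EKLM2026} T. Eisworth, M. Kojman, C. Lambie-Hanson, and P. Marun, \emph{The topology of Rudin-type spaces}, manuscript, 2026; cited as reported in \cite{EK2026,KojmanScale,KojmanPowers}.

\bibitem{ErdosRudin1975} P. Erd\H os and M. E. Rudin, \emph{A non-normal box product}, Infinite and Finite Sets (Keszthely, 1973), Colloq. Math. Soc. J\'anos Bolyai, vol.~10, North-Holland, 1975, 629--631.

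\bibitem{Hart1981} K. P. Hart, \emph{Strong collectionwise normality and M. E. Rudin's Dowker space}, Proc. Amer. Math. Soc. \textbf{83} (1981), 802--806.

\bibitem{Kojman2026} M. Kojman, \emph{Rudin-type Dowker spaces}, Topology Proc. \textbf{67} (2026), 13--20.

\bibitem{KojmanScale} M. Kojman, \emph{There are Rudin Dowker spaces on every successor of a singular cardinal of countable cofinality}, arXiv:2612.00267.

\bibitem{KojmanPowers} M. Kojman, \emph{Countable box powers of Rudin spaces}, arXiv:2612.00275.

\bibitem{Kunen1978} K. Kunen, \emph{Paracompactness of box products of compact spaces}, Trans. Amer. Math. Soc. \textbf{240} (1978), 307--316.

\bibitem{Lawrence1996} L. B. Lawrence, \emph{Failure of normality in the box product of uncountably many real lines}, Trans. Amer. Math. Soc. \textbf{348} (1996), 187--203.

\bibitem{Rudin1971} M. E. Rudin, \emph{A normal space $X$ for which $X\times I$ is not normal}, Fund. Math. \textbf{73} (1971), 179--186.

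\bibitem{Rudin1974} M. E. Rudin, \emph{Countable box products of ordinals}, Trans. Amer. Math. Soc. \textbf{192} (1974), 121--128.

\bibitem{Rudin1978} M. E. Rudin, \emph{$\kappa$-Dowker spaces}, Czechoslovak Math. J. \textbf{28} (1978), 324--326.

\bibitem{Shelah1994} S. Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides, vol.~29, Oxford University Press, 1994.

\bibitem{Shelah2010} S. Shelah, \emph{Diamonds}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2151--2161.

\end{thebibliography}

\end{document}
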